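# A short proof that the bacterial density determines the kinetic tumbling kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the kinetic model of chemotaxis, the reaction of bacteria to a stimulus is encoded in a tumbling kernel and a damping coefficient. Both depend on the velocity, which a photograph of the population does not record. Hellmuth, Klingenberg, Li and Tang proved that both can nevertheless be computed from the population density, provided that the initial state may be chosen. We give a shorter proof of their theorem. We compare two experiments whose difference is due only to the tumbles in a very short initial time window. These tumbles take place essentially at one point, so the later position of a bacterium reveals its new velocity. One estimate then yields both coefficients, each as a single limit of density readings, in every dimension $d\ge2$.

**Keywords:** kinetic chemotaxis equation; inverse problem; tumbling kernel; Duhamel's formula; time of flight

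## 1. Introduction

Many bacteria swim in straight runs that are interrupted by sudden changes of direction, called tumbles. They steer towards or away from a chemical by adjusting how they tumble, a behaviour known as chemotaxis. In a fixed chemical environment, the standard kinetic description [1, 10] is

$$
\partial_t f+v\cdot\nabla_x f=\mathcal L(f)-\sigma f,\qquad f(x,0,v)=\phi(x,v). \tag{1}
$$

Here $f(x,t,v)$ is the density of bacteria at position $x\in\mathbb R^d$ and time $t\in[0,T]$ with velocity $v\in V=\mathbb S^{d-1}$. The gain term is

$$
\mathcal L(f)(x,t,v)=\int_V K(x,v,v')f(x,t,v')\,dv',
$$

where the tumbling kernel $K(x,v,v')$ is the rate of turning from $v'$ to $v$. The damping coefficient $\sigma(x,v)$ is the rate of leaving the velocity $v$. In the chemotaxis model $\sigma(x,v)=\int_VK(x,v',v)\,dv'$, but we will not need this relation.

The quantity that is easy to observe is the macroscopic density $\rho=\int_Vf\,dv$. Does it determine $K$ and $\sigma$? Hellmuth, Klingenberg, Li and Tang [7] showed that it does when $\phi$ can be prescribed, and they gave reconstruction formulas. Later work has treated one-dimensional models: numerical reconstruction in [8], estimation across scales in [3], and identifiability with finitely many velocities in [4].

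The proof in [7], which is the only one we know, adapts the singular decomposition of Choulli and Stefanov [5], a standard tool in inverse transport (see also [2]). The solution is split according to the number of tumbles. To recover $\sigma$, each order is bounded by an iterated integral and the tail is estimated separately. To recover $K$, the term with one tumble is evaluated by a nonlinear change of variables, and the higher orders are removed by a coupling of scales. The formulas involve nested limits in up to four parameters.

We avoid this decomposition by running a control experiment. In the first experiment we release a small cloud $\phi$. In the control we release the cloud that $\phi$ would have become after a very short time $h$ without tumbling, and we shift the clock by $h$. By Duhamel's formula, the two outcomes differ only through the tumbles during $[0,h]$. All of these occur close to the release point $x_0$. At a time $t$ with $h\ll t\ll1$, a bacterium that left this point with velocity $v$ is, up to a small error, at $x_0+tv$. A detector with profile $g((x-x_0)/t)$ therefore acts as a velocity filter $g(v)$. Pointing it along the initial direction gives $\sigma$, and pointing it elsewhere gives $K$.

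The theorem is due to [7], as is the idea of observing a concentrated beam for a time that is short but long compared with its size. Inferring velocities from positions after a free flight is the familiar time-of-flight method of experimental physics. Comparing time-shifted responses to expose a generator is classical in linear system identification [9]. Our contribution is the proof obtained by combining these ideas. It uses no result of [7], and its only external input is Duhamel's formula.

Section 2 fixes the setting and states the theorem. Section 3 describes the two experiments, proves the main estimate and recovers $\sigma$. Section 4 recovers $K$ from the same estimate, and Section 5 concludes.

## 2. Problem setup

Let $d\ge2$ and $T>0$, and put $W=\{(v,v')\in V\times V: v\ne v'\}$. The admissible sets are those of [7]:

$$
\mathcal A_\sigma=\{\sigma\in C(\mathbb R^d\times V): 0\le\sigma\le C_\sigma\},\qquad
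\mathcal A_K=\{K\in C(\mathbb R^d\times W): 0\le K\le C_K\}.
$$

We write $f_\phi$ for the solution of (1) and $\rho_\phi=\int_Vf_\phi\,dv$ for its density. The data are given by the map $\Lambda_K:\phi\mapsto\rho_\phi$. A detector with profile $\psi\in C_c^\infty(\mathbb R^d\times(0,T))$ returns the reading

$$
M_\psi(\rho_\phi)=\int_0^T\!\!\int_{\mathbb R^d}\psi(x,t)\,\rho_\phi(x,t)\,dx\,dt .
$$

**Theorem 1** (Hellmuth, Klingenberg, Li and Tang [7]). *Let $\sigma\in\mathcal A_\sigma$ and $K\in\mathcal A_K$. Then $\Lambda_K$ determines $\sigma$ on $\mathbb R^d\times V$ and $K$ on $\mathbb R^d\times W$. Moreover, every value of $\sigma$ and $K$ is given by an explicit formula in readings $M_\psi(\rho_\phi)$. The functions $\phi$ and $\psi$ in these formulas are nonnegative, smooth, compactly supported, and independent of $\sigma$ and $K$.*

The formulas are stated in Theorems 2 and 3, which together prove Theorem 1.

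We recall the standard solution theory for (1). Let $\|\cdot\|$ denote the norm of $L^1(\mathbb R^d\times V)$ and the associated operator norm. Set

$$
U_tu(x,v)=u(x-tv,v),\qquad Qu=\mathcal L(u)-\sigma u .
$$

The free flow $U_t$ is a strongly continuous group of isometries, and $\|Q\|\le q:=C_K|V|+C_\sigma$. By the bounded perturbation theorem [6, Section III.1], the operator $-v\cdot\nabla_x+Q$ generates a strongly continuous semigroup $S_t$ with $\|S_t\|\le e^{qt}$, and Duhamel's formula holds:

$$
S_tu=U_tu+\int_0^tS_{t-s}\,Q\,U_su\,ds,\qquad u\in L^1(\mathbb R^d\times V). \tag{2}
$$

The unique mild solution of (1) is $f_\phi(\cdot,t,\cdot)=S_t\phi$. Taking norms in (2) gives

$$
\|S_t-U_t\|\le q\,t\,e^{qt}. \tag{3}
$$

## 3. Reconstructing $\sigma$

In this section we prove the first half of Theorem 1.

**Theorem 2** (Reconstruction of $\sigma$). *Let $\sigma\in\mathcal A_\sigma$ and $K\in\mathcal A_K$, and let $D_\varepsilon$ be the scaled difference of two readings defined in (5) below. For every $(x_0,v_0)\in\mathbb R^d\times V$,*

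$$
\sigma(x_0,v_0)=-\lim_{\varepsilon\to0}D_\varepsilon(x_0,v_0,v_0).
$$

We set up the experiments for a general viewing direction, so that they also serve in Section 4. Fix a release point $x_0\in\mathbb R^d$, an initial direction $v_0\in V$ and a viewing direction $w\in V$. The observation time $\tau$ and the window $h$ are

$$
\tau=\varepsilon^{d+1},\qquad h=\tau^2,
$$

where $0<\varepsilon\le\frac12$ is so small that $2\tau<T$.

*The source.* Let $\phi\in C_c^\infty(\mathbb R^d\times V)$ be any probability density supported in $\{|x-x_0|\le h,\ |v-v_0|\le\varepsilon\}$.

*The detector.* Fix a probability density $\chi\in C_c^\infty((1,2))$. Fix also $\beta\in C_c^\infty(\mathbb R^d)$ with $0\le\beta\le1$, such that $\beta(y)=1$ for $|y|\le1$ and $\beta(y)=0$ for $|y|\ge2$. Put

$$
g(y)=\beta\Big(\frac{y-w}{\varepsilon}\Big),\qquad
\psi(x,t)=\frac1\tau\,\chi\Big(\frac t\tau\Big)\,g\Big(\frac{x-x_0}{t}\Big).
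$$

On $V$, the function $g$ lies between the indicators of the caps $|v-w|\le\varepsilon$ and $|v-w|\le2\varepsilon$. Hence the known constant $c_\varepsilon$ below satisfies

$$
c_\varepsilon:=\int_Vg(v)\,dv\asymp\varepsilon^{d-1}. \tag{4}
$$

*The control.* Put $\tilde\phi=U_h\phi$ and $\tilde\psi(x,t)=\psi(x,t+h)$. Since $h<\tau$, both $\psi$ and $\tilde\psi$ belong to $C_c^\infty(\mathbb R^d\times(0,T))$. All four functions are nonnegative and independent of $\sigma$ and $K$. We define

$$
D_\varepsilon(x_0,w,v_0)=\frac{M_\psi(\rho_\phi)-M_{\tilde\psi}(\rho_{\tilde\phi})}{h}. \tag{5}
$$

Two lemmas evaluate this quantity. The first says that the control cancels every tumble after time $h$.

**Lemma 1.** *For $t\ge h$,*

$$
S_t\phi-S_{t-h}U_h\phi=\int_0^hS_{t-s}\,QU_s\phi\,ds .
$$

The second says that the detector measures the initial velocities of any state located near $x_0$.

**Lemma 2.** *Let $u\in L^1(\mathbb R^d\times V)$ vanish for $|x-x_0|>2h$. For $s\in[0,h]$ and $t\in[\tau,2\tau]$,*

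$$
\left|\iint g\Big(\frac{x-x_0}{t}\Big)S_{t-s}u\,dx\,dv-\iint g(v)\,u\,dx\,dv\right|\le C\varepsilon^d\|u\|,
$$

*where $C=2qe^q+3\|\nabla\beta\|_\infty$.*

We first draw the consequences of the lemmas. Shifting the time variable by $h$ in the second reading of (5) and applying Lemma 1, we get

$$
D_\varepsilon=\int_\tau^{2\tau}\frac1\tau\chi\Big(\frac t\tau\Big)\,\frac1h\int_0^h\left[\iint g\Big(\frac{x-x_0}{t}\Big)S_{t-s}\,QU_s\phi\,dx\,dv\right]ds\,dt .
$$

The operator $Q$ acts at each $x$ separately. Therefore $u=QU_s\phi$ vanishes for $|x-x_0|>2h$, and $\|u\|\le q$. By Lemma 2, the bracket equals $\iint g(v)\,QU_s\phi\,dx\,dv$ up to an error of at most $Cq\varepsilon^d$. The integrals in $s$ and $t$ are averages. Writing $\bar\phi=\frac1h\int_0^hU_s\phi\,ds$ and inserting the definition of $Q$, we obtain the main estimate:

$$
D_\varepsilon(x_0,w,v_0)=\iiint K(x,v,v')\,g(v)\,\bar\phi(x,v')\,dx\,dv\,dv'-\iint\sigma(x,v)\,g(v)\,\bar\phi(x,v)\,dx\,dv+O(\varepsilon^d). \tag{6}
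$$

Here $\bar\phi$ is a probability density supported in $\{|x-x_0|\le2h,\ |v-v_0|\le\varepsilon\}$.

*Proof of Theorem 2.* Take $w=v_0$ in (6). The first integral is at most $C_Kc_\varepsilon$, which tends to $0$ by (4). In the second integral, $g(v)=1$ on the support of $\bar\phi$. That integral is thus an average of $\sigma$ over a set shrinking to $(x_0,v_0)$, and by continuity it tends to $\sigma(x_0,v_0)$. ∎

It remains to prove the lemmas.

*Proof of Lemma 1.* Apply (2) to $U_h\phi$ at time $t-h$ and shift the integration variable by $h$:

$$
S_{t-h}U_h\phi=U_t\phi+\int_h^tS_{t-s}\,QU_s\phi\,ds .
$$

Subtract this from (2) with $u=\phi$. ∎

*Proof of Lemma 2.* We have $|g|\le1$ and $0\le t-s\le2\tau\le1$. By (3), replacing $S_{t-s}$ with $U_{t-s}$ changes the first integral by at most $2qe^q\tau\|u\|\le2qe^q\varepsilon^d\|u\|$. A translation in $x$ then gives

$$
\iint g\Big(\frac{x-x_0}{t}\Big)U_{t-s}u\,dx\,dv=\iint g\Big(v+\frac{x-x_0-sv}{t}\Big)u(x,v)\,dx\,dv .
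$$

Where $u\neq0$, we have $|x-x_0-sv|/t\le3h/\tau=3\varepsilon^{d+1}$. The function $g$ has Lipschitz constant $\|\nabla\beta\|_\infty/\varepsilon$. So replacing its argument with $v$ costs at most $3\|\nabla\beta\|_\infty\varepsilon^d\|u\|$. ∎

## 4. Reconstructing $K$

To recover the kernel, we keep the source and turn the detector to another direction.

**Theorem 3** (Reconstruction of $K$). *Let $\sigma\in\mathcal A_\sigma$ and $K\in\mathcal A_K$. For every $x_0\in\mathbb R^d$ and $(w,v_0)\in W$,*

$$
K(x_0,w,v_0)=\lim_{\varepsilon\to0}\frac{D_\varepsilon(x_0,w,v_0)}{c_\varepsilon}.
$$

*Proof.* Let $3\varepsilon<|w-v_0|$. Then $g(v)\bar\phi(x,v)=0$, so the second integral in (6) vanishes. Divide (6) by $c_\varepsilon$. By (4), the error becomes $O(\varepsilon)$. What remains is the average of $K$ with respect to the probability density $g(v)\bar\phi(x,v')/c_\varepsilon$, which is supported in

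$$
\{|x-x_0|\le2h,\quad |v-w|\le2\varepsilon,\quad |v'-v_0|\le\varepsilon\}\subset\mathbb R^d\times W .
$$

This set shrinks to $(x_0,w,v_0)$, where $K$ is continuous. ∎

The proof of Theorem 1 is now complete. The following remark is not needed for it.

**Remark 1** (One reading instead of two). The formula for $K$ in [7] involves no difference of readings. At the price of some geometry, our first experiment alone also gives a formula of that kind. Let $4\varepsilon<|w-v_0|$. By (2) and (3),

$$
S_t\phi=U_t\phi+\int_0^tU_{t-s}QU_s\phi\,ds+O(t^2)\quad\text{in }L^1 .
$$

For $t\ge\tau$, the terms $U_t\phi$ and $U_{t-s}\sigma U_s\phi$ are supported in $|(x-x_0)/t-v_0|\le2\varepsilon$, where $\psi$ vanishes. Hence $M_\psi(\rho_\phi)=\int K(x+sv',v,v')\,d\mu+O(\tau^2)$, with the known measure

$$
d\mu=\psi\big(x+sv'+(t-s)v,\,t\big)\,\phi(x,v')\,\mathbf 1_{\{0<s<t\}}\,dx\,dv\,dv'\,ds\,dt .
$$

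Here $g$ is evaluated at $y+(x-x_0)/t$, where $y=v+\frac st(v'-v)$ and $|x-x_0|/t\le\tau\le\varepsilon/4$. Its value is $1$ if $s\le\varepsilon t/8$ and $|v-w|\le\varepsilon/4$. So the total mass $m_\varepsilon$ of $\mu$ is at least a constant times $\tau\varepsilon^d$, and $\tau^2/m_\varepsilon=O(\varepsilon)$.

On the support of $\mu$ we have $|y-w|\le3\varepsilon$. Since $y$ lies on the chord from $v$ to $v'$,

$$
|y-v|\,|y-v'|=1-|y|^2\le6\varepsilon,\qquad\text{while}\qquad |y-v'|\ge|w-v_0|-4\varepsilon .
$$

Thus $(x+sv',v,v')\to(x_0,w,v_0)$ uniformly on this support, and $K(x_0,w,v_0)=\lim_{\varepsilon\to0}M_\psi(\rho_\phi)/m_\varepsilon$.

## 5. Conclusions

We have reproved the theorem of [7] that density measurements determine the tumbling kernel and the damping coefficient, with explicit formulas and for the same admissible sets. Both formulas follow from the single estimate (6). The argument uses only that the tumbling operator is bounded on $L^1$, acts at each position separately, and has continuous, time-independent coefficients.

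We close with two comments.

- **Noise.** Estimate (6) is quantitative. If each reading has an error of at most $\delta$, then $D_\varepsilon$ changes by at most $2\delta/h$. Suppose that the coefficient is Lipschitz near the point being reconstructed. Then the formulas of Theorems 2 and 3, evaluated at a small $\varepsilon$, have error $O(\varepsilon+\delta\varepsilon^{-3d-1})$. The choice $\varepsilon=\delta^{1/(3d+2)}$ makes this $O(\delta^{1/(3d+2)})$. We have not tried to optimize the exponent.
- **The model.** As in [7], the chemical environment is fixed and the initial velocities can be prepared. The cancellation in Lemma 1 relies on linearity. It does not apply as it stands when the bacteria produce or consume the chemical.

## References

[1] W. Alt, *Biased random walk models for chemotaxis and related diffusion approximations*, J. Math. Biol. 9 (1980), 147–177.

[2] G. Bal and A. Jollivet, *Stability for time-dependent inverse transport*, arXiv:0809.0906.

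[3] J. A. Carrillo, J. Ma and M. Tang, *Bridging scales in chemotaxis: scale-uniform forward stability for run-and-tumble kernel estimation*, arXiv:2608.06390.

[4] A. Ceccarelli, A. P. Browning and R. E. Baker, *Structural identifiability of partially-observed stochastic processes: from single-particle trajectories to total particle density data*, arXiv:2605.13504.

[5] M. Choulli and P. Stefanov, *Inverse scattering and inverse boundary value problems for the linear Boltzmann equation*, Comm. Partial Differential Equations 21 (1996), 763–785.

[6] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Graduate Texts in Mathematics 194, Springer, 2000.

[7] K. Hellmuth, C. Klingenberg, Q. Li and M. Tang, *Kinetic chemotaxis tumbling kernel determined from macroscopic quantities*, SIAM J. Math. Anal. 56 (2024), 568–587; arXiv:2206.01629.

[8] K. Hellmuth, C. Klingenberg, Q. Li and M. Tang, *Reconstructing the kinetic chemotaxis kernel using macroscopic data: well-posedness and ill-posedness*, arXiv:2309.05004.

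[9] B. L. Ho and R. E. Kalman, *Effective construction of linear state-variable models from input/output functions*, Regelungstechnik 14 (1966), 545–548.

[10] H. G. Othmer, S. R. Dunbar and W. Alt, *Models of dispersal in biological systems*, J. Math. Biol. 26 (1988), 263–298.
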